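\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\bH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Arithmetic Ideal Polytopes and Their Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allcock, Devlin, Felikson, Kontorovich and Whitehead sorted the arithmetic ideal, right-angled polyhedra of $\bH^3$ into three commensurability classes, assuming the completeness of a list of 49 reflection groups. They conjectured that each such polyhedron is tiled by one of three ideal seeds. We disprove the conjecture with a polyhedron having 32 faces, and show that no finite set of ideal, right-angled seeds suffices. We also prove their classification without the list, and extend it to every dimension $n\ge3$ and to all ideal Coxeter polyhedra in $\bH^3$. Finally, we show that integral polyhedral circle packings involve only finitely many imaginary quadratic fields.
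\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivating Questions}\

A hyperbolic polytope is \emph{ideal} if its vertices all lie at infinity, and \emph{right-angled} if its dihedral angles all equal $\pi/2$. The reflections in the facets of such a polytope $\cP$ generate a lattice $\Gamma(\cP)$, and $\cP$ is called \emph{arithmetic} when this lattice is. In dimension three, the ideal, right-angled polyhedra are exactly the polyhedra $\cP(G)$ that the Koebe--Andreev--Thurston theorem attaches to combinatorial polyhedra $G$; see \cite{Wh}.

\begin{question}\label{Q1}
Up to commensurability, which ideal, right-angled polytopes are arithmetic?
\end{question}

Doubling across a facet turns one example into a larger one, so every class is infinite. This suggests a second question.

\begin{question}\label{Q2}
Can the arithmetic examples all be assembled from finitely many ideal, right-angled seeds?
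\end{question}

\subsection{Earlier Work}\

Write $\cO$, $\cA$ and $\cR$ for the ideal, right-angled octahedron, square antiprism and rhombicuboctahedron. Kontorovich and Nakamura conjectured that these represent all the arithmetic classes in $\bH^3$. Allcock, Devlin, Felikson, Kontorovich and Whitehead \cite{ADFKW} deduced this from the Scharlau--Walhorn list \cite{SW} of 49 maximal non-cocompact arithmetic reflection groups, by excluding 45 of them. As explained in \cite[\S2.2]{ADFKW}, the papers containing the list do not claim a full proof that it is complete. Proofs by Scharlau and by Allcock are announced there.

The paper \cite{ADFKW} also comes close to a positive answer to Question~\ref{Q2}. It shows that the polyhedra in the classes of $\cA$ and $\cR$ are tiled by $\cA$ and $\cR$. For the class of $\cO$ the tile is a quarter octahedron $\frac14\cO$, which has two finite vertices. The authors conjecture \cite[\S7.4]{ADFKW} that $\cO$ itself can be used instead.

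In higher dimensions, Kolpakov \cite{Ko26} recently proved that ideal, right-angled polytopes exist only for $n\le4$, improving his earlier bound $n\le6$ from \cite{Ko12}.

\subsection{Results}\

Our first theorem answers Question~\ref{Q1} in every dimension $n\ge3$. Its proof uses no classification of reflection groups.

\begin{theorem}\label{ThmClasses}\leavevmode
\begin{enumerate}
\item In all dimensions $n\ge3$ together, the arithmetic ideal, right-angled polytopes form exactly four commensurability classes: those of $\cO$, $\cA$ and $\cR$ in $\bH^3$, and that of the regular ideal $24$-cell in $\bH^4$.
\item The arithmetic ideal Coxeter polyhedra in $\bH^3$, with arbitrary angles $\pi/m$, form exactly four commensurability classes: those of $\cO$, $\cA$, $\cR$ and the regular ideal tetrahedron.
\end{enumerate}
\end{theorem}

For $n=3$, part (1) is the theorem of \cite{ADFKW}, now without reference to the list. For $n\ge5$ it is Kolpakov's theorem. The case $n=4$ and part (2) appear to be new. The tiling theorem of \cite{ADFKW} becomes unconditional too.

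\begin{theorem}\label{ThmTiling}
Every arithmetic ideal, right-angled polyhedron is reflectively tiled by one of the Coxeter polyhedra numbered \emph{SW2, SW4, SW12, SW13} in \cite{ADFKW}. Hence it is tiled by $\frac14\cO$, by $\cA$, or by $\cR$.
\end{theorem}

The conjectured replacement of $\frac14\cO$ by $\cO$ is impossible.

\begin{theorem}\label{ThmExample}
There is an ideal, right-angled polyhedron with $32$ faces and $30$ vertices that is reflectively tiled by \emph{SW2}, and so is commensurable with $\cO$, but is not tiled by $\cO$.
\end{theorem}

Adding more seeds does not repair the conjecture: the answer to Question~\ref{Q2} is no.

\begin{theorem}\label{ThmSeeds}
Let $\mathcal S$ be any finite set of ideal, right-angled polyhedra, arithmetic or not. Then some ideal, right-angled polyhedron commensurable with $\cO$ is not tiled by copies of members of $\mathcal S$.
\end{theorem}

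In both theorems the tiles may be placed arbitrarily, and their faces need not match.

\subsection{Application to Polyhedral Circle Packings}\

Kontorovich and Nakamura \cite{KN} associate a circle packing to each combinatorial polyhedron $G$. They call $G$ \emph{integral} if some M\"obius image of the packing has only integer curvatures. They call it \emph{superintegral} if the same holds for the larger orbit under $\Gamma(\cP(G))$, and they prove that $\cP(G)$ is then arithmetic. The polyhedra we build for Theorem~\ref{ThmSeeds} are superintegral. So no finite set of seeds yields every superintegral polyhedron by gluing.

Integral polyhedra need not be arithmetic, and their classification is posed as a problem in \cite{KN} and \cite[\S8]{ADFKW}. We prove a finiteness theorem for them.

\begin{theorem}\label{ThmIntegral}
Let $G$ be an integral polyhedron. After conjugation, the reflection group that generates its packing has a finite-index subgroup in the Bianchi group of $\Q(\sqrt{-d})$, where $d$ is the squarefree part of a product of three integers between $4$ and $15$. In particular, $d$ divides $30030$.
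\end{theorem}

The values $d=1,2,3,6$ occur. We have not determined whether any others do.

\subsection{Outline of the Proofs}\

Put a horoball at each vertex of $\cP$, and look at the vertex whose horoball is farthest from a base point. Its link must be small (\S\ref{Farthest}). With horoballs defined arithmetically, this leaves only three fields in dimension three (\S\ref{DimThree}). With horoballs defined geometrically, it settles the higher dimensions (\S\ref{HigherDim}). Choosing a farthest face is the idea behind Nikulin's method of narrow parts \cite{Ni} and Bogachev's method of the outermost edge \cite{Bo}; ours is a version for cusps.

The counterexample is in \S\ref{Example}. For Theorem~\ref{ThmSeeds} we color the cusps of $\Z^{3,1}$ by $\Z/3$, and lift the coloring to an integer height function, in the spirit of Thurston's treatment of lozenge tilings \cite{Th}. The height changes slowly across any tile, but we can build polyhedra on which it changes quickly (\S\ref{Seeds}). Theorem~\ref{ThmIntegral} is proved in \S\ref{Integral}.

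\section{Terminology, Notation, and Background}

\subsection{Links and Tilings}\label{Links}\

Polytopes are convex, with finitely many facets and finite volume; a \emph{polyhedron} is a polytope in $\bH^3$. We use the upper half-space model, with points $(z,t)\in\R^{n-1}\times\R_{>0}$. When a vertex $v$ of $\cP$ is placed at $\infty$, the vertical projection of $\cP$ is a Euclidean polytope, the \emph{link} of $v$. If $\cP$ is ideal and right-angled, the link is a rectangular box, and its \emph{corners} are the vertices of $\cP$ adjacent to $v$. Facets over opposite sides of the box are called \emph{parallel}.

A polyhedron $\cQ$ is \emph{tiled} by a family of polyhedra if it is a union of isometric copies of them with disjoint interiors. It is \emph{reflectively tiled} by a Coxeter polyhedron $\cP$ if it is a union of $\Gamma(\cP)$-images of a copy of $\cP$.

Suppose that $\cQ$ and its tiles are ideal and right-angled. Each vertex of a tile is then a vertex of $\cQ$, so there are finitely many tiles. Each edge of $\cQ$ is an edge of a tile, whose two faces along that edge lie in faces of $\cQ$. The link of a vertex of $\cQ$ is tiled by the links of the tiles at that vertex. Rectangles that share a boundary segment have parallel sides, so all these links have sides parallel to those of the link in $\cQ$.

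\subsection{Arithmeticity}\label{Arith}\

We use the following standard facts.

If $\cP\subset\bH^n$ is a noncompact arithmetic Coxeter polytope, then $\Gamma(\cP)$ has finite index in the isometry group of a lattice in $\R^{n,1}$ on which the form is rational. Moreover $4\ip ef^2\in\Z$ for all unit facet normals $e,f$ \cite{Vi}. Similar rational forms give commensurable groups.

For $n=3$, a conjugate of $\Gamma(\cP)$ is commensurable with a Bianchi group $\mathrm{PSL}_2(\fo)$. Here $\fo$ is the ring of integers of $K=\Q(\sqrt{-d})$, and $d>0$ is squarefree. The cusps of that conjugate are the points of $\mathbb P^1(K)$. The number $d$ is a complete commensurability invariant, and the rational form has determinant $-d$ modulo squares; see \cite[Chapters 8 and 10]{MR}.

\section{The Farthest Cusp}\label{Farthest}

\begin{lemma}\label{LemFarthest}
Let $\cP\subset\bH^n$ be an ideal polytope, with a horoball chosen at each vertex. Some vertex $v$ has the following property. Place $v$ at $\infty$ with horoball $\{t\ge1\}$, and let $\delta_u$ be the Euclidean diameter of the horoball at $u$. Then there is a point $z\in\R^{n-1}$ such that
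\[
|u-z|^2<\delta_u\qquad\text{for every vertex }u\ne v.
\]
\end{lemma}

\begin{proof}
Fix $o\in\bH^n$, and let $v$ maximize the signed distance from $o$ to the horoball. Write $o=(z,t)$. The signed distances to the horoballs at $v$ and $u$ are
\[
\log\frac1t\qquad\text{and}\qquad\log\frac{|u-z|^2+t^2}{t\,\delta_u}.
\]
Comparing them gives $|u-z|^2+t^2\le\delta_u$.
\end{proof}

We call $v$ a \emph{farthest cusp}. The horoballs need not be disjoint.

\section{Arithmetic Polyhedra in Dimension Three}\label{DimThree}

Until \S\ref{Chambers}, $\cP\subset\bH^3$ is arithmetic, ideal and right-angled, with group $\Gamma=\Gamma(\cP)$ and field $K=\Q(\sqrt{-d})$.

\subsection{An Invariant Lattice}\

A \emph{normalized ideal} is a lattice $\Lambda=\mathfrak c/\sqrt{N\mathfrak c}\subset\C$, where $\mathfrak c$ is a fractional ideal of $K$. We have $\Lambda\overline\Lambda=\fo$, and $|\beta|^2$ is a primitive integral quadratic form on $\Lambda$. Put
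\[
L(\Lambda)=\{(m,m',\beta)\in\Z\times\Z\times\Lambda\},\qquad q(m,m',\beta)=|\beta|^2-mm'.
\]

\begin{lemma}\label{LemLattice}
The group $\Gamma$ preserves a lattice $L\subset\R^{3,1}$ with the following property. For each vertex $v$ of $\cP$ there is an isometry $L\cong L(\Lambda)$, with $\Lambda$ a normalized ideal, under which $v$ is the null line through $(0,1,0)$.
\end{lemma}

\begin{proof}
Take $\Gamma$ commensurable with $\mathrm{PSL}_2(\fo)$. Conjugating by $\mathrm{PGL}_2(K)$ preserves this condition. So we may assume that $\infty$ is a vertex, and that $0$ and $1$ are adjacent corners of its link. The reflections in the two faces along the edge $0\infty$ are then induced by the conjugate-linear maps $\sigma_\pm(x,y)=(\pm\bar x,\bar y)$ of $K^2$.

Each unipotent element of $\Gamma$ permutes $\mathbb P^1(K)$, so it is represented by a unipotent matrix in $\mathrm{SL}_2(K)$. Let $H$ be the group generated by these matrices, and let $\widetilde\Gamma=\langle H,\sigma_+,\sigma_-\rangle$. The maps $\sigma_\pm$ normalize $H$ and generate a group of order four, so $H$ has finite index in $\widetilde\Gamma$.

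The reflections in two parallel faces differ by a unipotent element. So if the image of $\widetilde\Gamma$ contains the reflections in the two faces along an edge, it contains those in all four faces at either end of that edge. The edge graph is connected, so $\widetilde\Gamma$ maps onto $\Gamma$.

By commensurability, a finite-index subgroup of $H$ preserves $\fo^2$. Therefore $M=\sum_{g\in\widetilde\Gamma}g(\fo^2)$ is a finite sum, and it is a $\widetilde\Gamma$-invariant $\fo$-lattice in $K^2$. Let $L$ be the $\Z$-span of the Hermitian matrices $\xi\xi^*$ with $\xi\in M$, and give it the form $q=-\det/N(\wedge^2M)$. The group $\widetilde\Gamma$ preserves $L$. It preserves $q$ because its generators have determinant $\pm1$.

A vertex $v$ is a line in $K^2$. Since $M/(M\cap v)$ is projective, we can write $M=\fa e_1\oplus\fb e_2$ with $v=Ke_1$. In this basis $L$ consists of the matrices
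\[
\begin{pmatrix}m'N\fa&b\\ \bar b&mN\fb\end{pmatrix},\qquad m,m'\in\Z,\quad b\in\fa\bar\fb,
\]
and $q=|b|^2/N(\fa\fb)-mm'$. Take $\Lambda=\fa\bar\fb/\sqrt{N(\fa\fb)}$.
\end{proof}

\subsection{The Field}\

\begin{prop}\label{PropField}
We have $d\in\{1,2,6\}$.
\end{prop}

\begin{proof}
Represent each vertex by its primitive future-pointing vector $u\in L$, and give it the horoball $\{x:-2\ip xu\le1\}$. Let $v$ be a farthest cusp, and identify $L$ with $L(\Lambda)$ as in Lemma~\ref{LemLattice}. The point $(z,t)$ of the upper half-space is the vector $t^{-1}(1,|z|^2+t^2,z)$, so the horoball at $v=\infty$ is $\{t\ge1\}$.

A cusp $p\in\C$ has primitive vector $k(p)\,(1,|p|^2,p)$, where $k(p)$ is the least positive integer $k$ with $kp\in\Lambda$ and $k|p|^2\in\Z$. Its horoball has diameter $1/k(p)$. By Lemma~\ref{LemFarthest}, any two corners of the link satisfy
\begin{equation}\label{EqCorners}
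|p-p'|<k(p)^{-1/2}+k(p')^{-1/2}.
\end{equation}

The stabilizer of $v$ in $\Gamma$ preserves $\Lambda=\{p:k(p)=1\}$. It contains the half-turn about each corner $p$, so $2p\in\Lambda$. For $p\in\frac12\Lambda$ we have
\[
k(p)=\begin{cases}1&\text{if }p\in\Lambda,\\ 4&\text{if }|2p|^2\text{ is odd},\\ 2&\text{otherwise},\end{cases}
\]
and this depends only on $p$ modulo $\Lambda$. The value $2$ does not occur when $d=3$, since an Eisenstein integer of even norm is divisible by $2$.

Let $a,b\in\frac12\Lambda$ be the side vectors of the link, and put $A=|2a|^2$ and $B=|2b|^2$. These are positive integers. The number $2a\cdot\overline{2b}$ is a purely imaginary element of $\fo$, so $d$ is the squarefree part of $AB$. Each diagonal has squared length $(A+B)/4$. There are four cases.

\emph{Case 1: $a,b\in\Lambda$.} The positive integers $|a|^2$ and $|b|^2$ have sum less than $4$, by \eqref{EqCorners}. So $d\in\{1,2\}$.

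\emph{Case 2: $a,b\notin\Lambda$ and $a+b\in\Lambda$.} Opposite corners are congruent modulo $\Lambda$, and adjacent ones are not. So some diagonal has the same value $k\ge2$ at both ends. Its squared length is a positive integer less than $4/k$. Thus $k=2$ and $A+B=4$. This gives $d\in\{1,3\}$, and $k=2$ excludes $d=3$.

\emph{Case 3: exactly one of $a,b$ lies in $\Lambda$,} say $a$. Each of the two sides parallel to $a$ has a single value $k$ at both ends, and $1\le|a|^2<4/k$. So $k\le2$ on both sides. At least one of them has $k=2$, because $b\notin\Lambda$. Hence $|a|^2=1$ and $d\ne3$, and $d$ is the squarefree part of $B$.

If both sides have $k=2$, a diagonal gives $1+B/4<2$. Then $B\le3$, and $d\in\{1,2\}$. Otherwise one side has its ends in $\Lambda$, so $k(b)=2$ and $B$ is even. A diagonal gives $1+B/4<(1+1/\sqrt2)^2<3$, so $B\in\{2,4,6\}$.

\emph{Case 4: $a$ and $b$ generate $\frac12\Lambda/\Lambda$.} One corner lies in $\Lambda$. Its two neighbors span a diagonal, and they are congruent to $a$ and $b$. The numbers $A$ and $B$ are not both even, since $a\perp b$ and the form on $\Lambda$ is primitive. If both are odd, \eqref{EqCorners} gives $A+B<4$, so $AB=1$. If just one is odd, it gives $A+B<4(\frac12+\frac1{\sqrt2})^2<6$, so $AB\in\{2,4,6\}$.
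\end{proof}

\subsection{The Four Chambers}\label{Chambers}\

\begin{proof}[Proof of Theorem~\ref{ThmTiling}]
The three fields in Proposition~\ref{PropField} have class numbers $1$, $1$ and $2$. So, up to rotation, $\Lambda$ is one of the four lattices in the table. Write $z=x+iy$, and let $S(c,r)$ be the hemisphere with center $c$ and radius $r$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\Lambda&\text{polygon}&\text{hemispheres}&\text{name}\\ \hline
\Z[i]&0\le y\le x\le\frac12&S(0,1)&\text{SW2}\\
\Z[\sqrt{-2}]&[0,\frac12]\times[0,\frac{\sqrt2}2]&S(0,1)&\text{SW4}\\
\Z[\sqrt{-6}]&[0,\frac12]\times[0,\frac{\sqrt6}2]&S(0,1),\ S(\frac{\sqrt{-6}}2,\frac1{\sqrt2})&\text{SW12}\\
\Z\sqrt2+\Z\sqrt{-3}&[0,\frac{\sqrt2}2]\times[0,\frac{\sqrt3}2]&S(0,1),\ S(\frac{\sqrt2+\sqrt{-3}}2,\frac12)&\text{SW13}
\end{array}
\]
In each row, consider the region over the polygon and above the hemispheres. The polygon is a chamber for the Euclidean reflections preserving $\Lambda$, and these extend to $L(\Lambda)$. The hemispheres are orthogonal to the vectors $(1,-1,0)$, $(2,2,\sqrt{-6})$ and $(2,2,\sqrt2+\sqrt{-3})$, whose reflections also preserve the relevant $L(\Lambda)$. So the region is a union of chambers of the reflection group of $L(\Lambda)$.

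The open discs under the hemispheres cover the closed polygon, so $\infty$ is the only ideal point of the region. Every chamber is noncompact, so every chamber in the region has $\infty$ as a vertex. No mirror through $\infty$ cuts the polygon, so the region is a single chamber. Its angles give the Coxeter diagram with the stated name in \cite[Appendix B]{ADFKW}. (The first three rows are the classical chambers of the extended Bianchi groups; compare \cite{BM}.)

By Lemma~\ref{LemLattice}, $\cP$ is a union of these chambers. This proves the first assertion. The second follows from \cite[\S7]{ADFKW}, which does not use the completeness of the list. It is shown there that an ideal, right-angled polyhedron reflectively tiled by SW2, SW4, SW12 or SW13 is tiled by $\frac14\cO$, $\cA$, $\cR$ or $\cR$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmClasses} for $n=3$]
The polyhedra $\cO$, $\cA$ and $\cR$ are reflectively tiled by SW2, SW4 and SW12 \cite[\S7]{ADFKW}. So they are arithmetic, with $d=1$, $2$ and $6$. Part (1) now follows from Proposition~\ref{PropField}.

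For part (2), an ideal Coxeter polyhedron that is not right-angled has a triangular link. The translation lattice at that cusp is invariant under a rotation of order $3$ or $4$. In the arithmetic case this lattice is similar to a lattice in $K$, so $d=3$ or $d=1$. The regular ideal tetrahedron is arithmetic with $d=3$.
\end{proof}

\section{Higher Dimensions}\label{HigherDim}

Let $\cP\subset\bH^n$ be ideal and right-angled. Choose the horoballs so that each link, measured on its horosphere, has diagonal $1$. Place a farthest cusp at $\infty$, and let its link have side lengths $h_1,\dots,h_{n-1}$. For opposite corners $u$ and $u'$, Lemma~\ref{LemFarthest} gives
\begin{equation}\label{EqOpposite}
\delta_u+\delta_{u'}>|u-z|^2+|u'-z|^2\ge\tfrac12.
\end{equation}

Over each edge of the box lies a two-dimensional face of $\cP$. This is an ideal polygon, and its non-vertical sides are semicircles whose diameters partition the edge. For a corner $u$, let $x_i(u)h_i$ be the diameter of the semicircle leaving $u$ in direction $i$. Thus $0<x_i(u)\le1$, with equality exactly when the polygon is a triangle.

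An inversion centered at $u$ shows that the link of $u$ has side lengths $\delta_u/(x_i(u)h_i)$. The links of $u$ and $\infty$ both have diagonal $1$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{EqCS}
\delta_u\sum_{i=1}^{n-1}\frac1{x_i(u)}\le1.
\end{equation}
In particular $\delta_u\le1/(n-1)$. With \eqref{EqOpposite}, this recovers Kolpakov's bound $n\le4$.

\begin{lemma}\label{LemTriangles}
If $n=4$, then in each of the three directions some edge of the box lies under a triangle.
\end{lemma}

\begin{proof}
Suppose this fails in direction $i$. The two ends $u,u'$ of any edge in that direction satisfy $x_i(u)+x_i(u')\le1$. By \eqref{EqCS}, $\delta_u\le\phi(x_i(u))$, where $\phi(x)=x/(1+2x)$. This function is increasing and concave, so $\delta_u+\delta_{u'}\le2\phi(\frac12)=\frac12$. The sum of $\delta_u$ over all eight corners is therefore at most $2$. By \eqref{EqOpposite} it exceeds $2$.
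\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmClasses} for $n=4$]
Let $\cP$ be arithmetic, and take a triangle in direction $i$. Its non-vertical side lies in a facet orthogonal to the two vertical facets containing the triangle. That facet lies on a hemisphere of radius $h_i/2$, centered on an edge of the box. For $j\ne i$, its unit normal has inner product $-2h_j/h_i$ with that of the far facet in direction $j$. Hence $16h_j^2/h_i^2\in\Z$, by \S\ref{Arith}. Exchanging $i$ and $j$ shows that $h_j^2/h_i^2$ is a power of $2$.

The rational form of $\cP$ is $U\perp V_0$, where $U$ is a hyperbolic plane and $V_0$ is similar to the rational span of the translation lattice at $\infty$. So $V_0$ is similar to one of the diagonal forms $\langle1,1,1\rangle$, $\langle1,1,2\rangle$, $\langle1,2,2\rangle$. These are all similar, because $\langle1,1\rangle\cong\langle2,2\rangle$ over $\Q$. As $U$ is isometric to all its multiples, the form of $\cP$ is similar to $U\perp\langle1,1,1\rangle$.

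Thus there is at most one commensurability class. The regular ideal $24$-cell is right-angled and is bounded by mirrors of $\Z^{4,1}$, so it represents this class.
\end{proof}

\section{A Polyhedron Not Tiled by Octahedra}\label{Example}

\subsection{Colors and Types}\label{Colors}\

In this section and the next we work with the lattice $N=\Z^4$ and the form
\[
q(m,m',X,Y)=X^2+Y^2-2mm'.
\]
This is the odd unimodular lattice $\Z^{3,1}$. Its group $O^+(N)$ of isometries of $\bH^3$ is the Coxeter group $[3,4,4]$, whose chamber is SW2 \cite{Vi}. That chamber has one ideal vertex, so $O^+(N)$ is transitive on cusps. The cusps are $\infty$, with vector $(0,1,0,0)$, and the points $x+iy\in\Q(i)$, with vectors proportional to $(2,x^2+y^2,2x,2y)$.

A \emph{root} is a vector of $N$ with $q=1$. Its \emph{disc} is
\[
\{x+iy:\ m(x^2+y^2)-2(Xx+Yy)+2m'<0\}.
\]
For $m>0$ this has center $(X+iY)/m$ and radius $1/m$. From now on, \emph{mirror} means the plane over the boundary of such a disc. Inner products of roots are integers, so distinct mirrors are orthogonal or disjoint. The mirrors through $\infty$ are $x=k$ and $y=k$, for $k\in\Z$.

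Modulo $2$, a primitive null vector is one of
\[
c_0=(1,1,1,1),\qquad c_1=(0,1,0,0),\qquad c_2=(1,0,0,0).
\]
We say that the cusp has \emph{color} $0$, $1$ or $2$ accordingly. A root has $X+Y$ odd and $mm'$ even. Its inner products with $c_0,c_1,c_2$ are congruent to $1+m+m'$, $m$, $m'$, so exactly one of them is odd. If this is the one with $c_j$, we say that the root has \emph{type} $j$. Colors and types are read modulo $3$.

A mirror of type $j$ contains no cusp of color $j$. The group $O^+(N)$ permutes colors and types in the same way, and transitively. Reflections in roots are trivial modulo $2$, so they preserve colors and types.

\begin{lemma}\label{LemThree}
Three distinct mirrors through a point of $\bH^3$ have three different types.
\end{lemma}

\begin{proof}
Their roots $e_1,e_2,e_3$ are orthonormal. Since $N$ is unimodular, they extend to an orthogonal basis of $N$ by a vector $e_0$ with $q(e_0)=-1$. The null vectors $e_0+e_i$ are primitive and distinct modulo $2$, so they have different colors. Finally, $\ip{e_i}{e_0+e_i}$ is odd.
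\end{proof}

A polyhedron bounded by mirrors is right-angled and reflectively tiled by SW2. By Lemma~\ref{LemThree}, it is ideal provided that no three faces of different types meet in $\bH^3$.

\subsection{The Example}\

Let $A$, $B$ and $C$ be the discs of the roots
\[
(0,2,1,0),\qquad(1,2,2,1),\qquad(3,4,5,0).
\]
Thus $A=\{x>2\}$, $B=\{|z-2-i|<1\}$ and $C=\{|z-\frac53|<\frac13\}$. Consider the group of order $16$ generated by the symmetries of the square $[-2,2]^2$ and the inversion $\iota(z)=2/\bar z$. The inversion acts on $N$ by exchanging $m$ and $m'$. The three discs have $8+16+8=32$ images, shown in Figure~\ref{FigExample}. Let $\cQ_{32}$ be the region left after removing the open half-spaces over them.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\clip (-2.35,-2.35) rectangle (2.35,2.35);
\foreach \r in {0,90,180,270}{
\begin{scope}[rotate=\r]
\draw[thick] (2,-3)--(2,3);
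\draw[thick] (.5,0) circle (.5);
\draw[thick,blue] (2,1) circle (1);
\draw[thick,blue] (2,-1) circle (1);
\draw[thick,blue] (1.6667,0) circle (.3333);
\draw[thick,red] (1,.5) circle (.5);
\draw[thick,red] (1,-.5) circle (.5);
\draw[thick,red] (1.25,0) circle (.25);
\end{scope}}
\end{tikzpicture}
\caption{The $32$ faces of $\cQ_{32}$. Types $0$, $1$ and $2$ are black, blue and red.}
\label{FigExample}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{ThmExample}]
The set $\{0\le y\le x,\ |z|\ge\sqrt2\}\cup\{\infty\}$ is a fundamental domain for the group. The open discs $A$, $B$ and $C$ cover it, except for the five points
\[
\infty,\qquad2+2i,\qquad2,\qquad1+i,\qquad\tfrac{7+i}5.
\]
These points lie in none of the $32$ open discs. So $\cQ_{32}$ has finite volume, and its ideal vertices are their $2+8+8+4+8=30$ images.

The discs of type $1$ lie in $|z|>1$, and those of type $2$ lie in $|z|<2$. Each disc of type $0$ lies in $|z|\ge2$ or in $|z|\le1$. So no three faces of different types meet, and $\cQ_{32}$ is ideal and right-angled. The images of $A$ and $B$ give $24$ quadrilateral faces, and those of $C$ give $8$ triangles.

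Suppose that $\cQ_{32}$ is tiled by $\cO$. The faces over $A$ and $B$ meet in the edge from $p=2+2i$ to $p'=2$. By \S\ref{Links}, some tile has this edge, and has triangular faces $pp'a$ and $pp'b$ in these two faces. The candidates are
\[
a\in\{\infty,\ 2-2i\},\qquad b\in\{1+i,\ \tfrac{7+i}5\}.
\]
A symmetry of the tile exchanges $p$ and $p'$ while fixing $a$ and $b$. By invariance of cross-ratios, $|z-p|/|z-p'|$ must take the same value at $a$ and $b$. Its values at the candidates for $a$ are $1$ and $2$, and at those for $b$ they are $1$ and $3$. Hence $a=\infty$ and $b=1+i$.

So every tiling contains the octahedron with vertices
\[
\infty,\quad0,\quad2,\quad2i,\quad2+2i,\quad1+i.
\]
Since $\iota$ preserves $\cQ_{32}$, every tiling also contains the image of this octahedron, with vertices
\[
0,\quad\infty,\quad1,\quad i,\quad\tfrac{1+i}2,\quad1+i.
\]
These two tiles have links $[0,2]^2$ and $[0,1]^2$ at $\infty$. They are distinct and they overlap, which is a contradiction.
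\end{proof}

\section{No Finite Set of Seeds}\label{Seeds}

\subsection{Height Functions}\

Let $\cT$ be an ideal polyhedron whose vertices are cusps of $N$. A \emph{height function} on $\cT$ assigns to each vertex an integer congruent to its color modulo $3$, so that adjacent vertices get values differing by at most $1$. The colors determine the increment along each edge. If every face has vertices of at most two colors, the increments sum to zero around each face. In that case a height function exists, and it is unique up to adding a multiple of $3$. This applies to every ideal polyhedron bounded by mirrors.

\begin{prop}\label{PropHeight}
Let $\cQ$ be an ideal polyhedron bounded by mirrors, tiled in any way by ideal, right-angled polyhedra. Then a height function on $\cQ$ restricts to a height function on each tile.
\end{prop}

\begin{proof}
Call a plane a \emph{wall} if it contains a face of a tile. We first show that a wall contains cusps of at most two colors. Use $O^+(N)$ to move a vertex of that face to $\infty$. The link of $\cQ$ there has sides parallel to the axes, so by \S\ref{Links} we may assume that the wall is $x=c$ for some real $c$. Cusps of colors $0$ and $2$ both have $m$ odd, and their coordinates $X$ have opposite parity. They cannot both satisfy $X/m=c$. This proves the claim, and it follows that every tile has height functions.

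A \emph{lift} on a wall assigns to the cusps on it integers congruent to their colors, any two differing by at most $1$. A lift is determined by its value at any one cusp. A height function on a tile induces a lift on the wall of each of its faces, and is determined by any one of these lifts. When two tiles have overlapping faces, we can therefore continue a height function from one to the other, by requiring the same lift on the common wall. This defines continuation along generic paths in the interior of $\cQ$.

Remove from that interior the finitely many points where distinct edges of tiles cross. What remains is simply connected. So continuation is independent of the path, provided that it is trivial around each small loop encircling an edge $e$ of a tile. Let $u$ be an endpoint of $e$. Every wall crossed by the loop contains $e$, and hence $u$. Each tile met by the loop either has $e$ as an edge, or is entered and left through the same wall. In both cases the lifts on the walls of entry and exit agree at $u$. The value at $u$ is thus constant around the loop, and the continuation is trivial.

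We obtain compatible height functions on all the tiles. The tiles at a vertex $v$ are connected to one another across walls through $v$, since their links tile a rectangle. So they all assign the same value to $v$. The resulting function on the vertices of $\cQ$ is a height function, because every edge of $\cQ$ is an edge of a tile. Uniqueness up to a constant completes the proof.
\end{proof}

\subsection{Steep Polyhedra}\

Below, ``small'' refers to the spherical metric on $\C\cup\{\infty\}$.

\begin{lemma}\label{LemCover}
Let $p\in\C$ and $j\in\Z/3$.
\begin{enumerate}
\item If $p$ is not a cusp, it lies in arbitrarily small discs of type $j$.
\item If $p$ is a cusp whose color is not $j$, then some punctured neighborhood of $p$ is covered by four discs of type $j$. These can be taken arbitrarily close to $p$ and arbitrarily small.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry we may take $j=1$. The unit discs centered at $X+iY\in\Z[i]$, with $X+Y$ odd, have type $1$. They cover $\C\setminus\Z[i]$. So the mirrors of type $1$ cut out a chamber whose ideal points are all cusps. Every other chamber is an image of this one under reflections in roots, and has the same property. A geodesic ray ending at $p$ must therefore cross infinitely many mirrors of type $1$. The mirrors are locally finite, so the corresponding discs around $p$ shrink to $p$.

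(2) Move $p$ to $\infty$, so that $j\in\{0,2\}$. The four half-planes $\pm x>k$ and $\pm y>k$ have type $0$ for even $k$, and type $2$ for odd $k$. Take $k$ large and of the right parity.
\end{proof}

Write $\|x+iy\|=\max(|x|,|y|)$, and let $\Sigma$ be the square $\|z\|\le2$.

\begin{prop}\label{PropSteep}
Let $M$ be a positive integer and let $0<\varepsilon<1$. There is an ideal polyhedron $\cQ$, bounded by mirrors, with a vertex at $\infty$ whose link is $\Sigma$, and with a height function $h$ such that
\[
h(\infty)=1,\qquad h(u)>M\quad\text{for every vertex $u$ with }\|u\|\le2-\varepsilon.
\]
\end{prop}

\begin{proof}
Choose irrational numbers $2>\rho_1>\dots>\rho_M>2-\varepsilon$. Set $\rho_k=+\infty$ for $k\le0$ and $\rho_k=-\infty$ for $k>M$, and define
\[
U_k=\{z\in\C:\rho_{k+1}<\|z\|<\rho_{k-1}\},\qquad0\le k\le M+1.
\]
These open sets cover $\C$, and $U_k\cap U_l=\varnothing$ when $|k-l|\ge2$. A cusp in $\C$ has rational coordinates, so it lies in two consecutive sets $U_k$.

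Say that a bounded disc has \emph{level} $k$ if it has type $k$ modulo $3$ and its closure lies in $U_k$. We also give level $0$ to the four half-planes outside $\Sigma$, which have type $0$.

By Lemma~\ref{LemCover}, every point of $\Sigma$ has a neighborhood covered by finitely many discs with levels, except that the point itself may be missed if it is a cusp. By compactness, finitely many such discs cover all of $\Sigma$ except finitely many cusps. Let $\cQ$ be the region over $\Sigma$ and above the corresponding hemispheres. It has finite volume.

Faces of $\cQ$ that meet, in $\bH^3$ or at infinity, have levels differing by at most $1$. So no three faces of different types meet, and $\cQ$ is ideal.

Suppose the vertex $u$ lies on a face of level $k$. Its color is not $k$, so we may define $h(u)$ to be the element of $\{k+1,k+2\}$ congruent to its color. If $u$ also lies on a face of level $k+1$, its color is $k+2$, and both faces give $h(u)=k+2$. So $h$ is well defined, and it is a height function.

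The vertex $\infty$ has color $1$ and lies on faces of level $0$, so $h(\infty)=1$. A vertex with $\|u\|\le2-\varepsilon$ lies only on faces of level at least $M$, so $h(u)>M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSeeds}]
Let $\cT$ be any ideal, right-angled polyhedron with a vertex at $\infty$, and let $R$ be its link. We claim that $\cT$ has a vertex in the interior of $R$. Put a corner of $R$ at $0$, with $R$ in the first quadrant. The two non-vertical faces at $0$ lie on hemispheres with diameters $[0,a]$ and $[0,ib]$, contained in sides of $R$. Their common edge runs from $0$ to the foot of the perpendicular from $0$ to the segment $[a,ib]$. That foot is interior to $R$, proving the claim.

Since $\mathcal S$ is finite, there is $c>0$ such that this interior vertex can always be found at distance at least $c\operatorname{diam}R$ from $\partial R$, whichever member of $\mathcal S$ and vertex at $\infty$ we use. Let $M$ be the largest number of vertices of a member of $\mathcal S$. Choose $\varepsilon\in(0,1)$ with $c(2-\varepsilon)>\varepsilon$, and take $\cQ$ from Proposition~\ref{PropSteep}. It is commensurable with $\cO$, by \S\ref{Colors}.

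Suppose that $\mathcal S$ tiles $\cQ$. Let $\cT$ be a tile with a vertex at $\infty$ whose link $R$ contains $0$. Every vertex of $\cT$ is joined to $\infty$ by fewer than $M$ edges of $\cT$, so it has $h\le M$ by Proposition~\ref{PropHeight}. Hence every vertex $u\ne\infty$ of $\cT$ satisfies $\|u\|>2-\varepsilon$.

Applied to a corner of $R$, this gives $\operatorname{diam}R>2-\varepsilon$. So $\cT$ has a vertex $u\in R$ at distance more than $\varepsilon$ from $\partial R$. Since $R\subseteq\Sigma$, this vertex has $\|u\|<2-\varepsilon$, a contradiction.
\end{proof}

The orbit of the faces of $\cQ$ under $\Gamma(\cQ)$ consists of mirrors, whose curvatures $m$ are integers. So these polyhedra are superintegral, as stated in the introduction.

\section{Integral Polyhedra}\label{Integral}

Color the faces of $\cP(G)$ black or white, according as they come from vertices or faces of $G$. The packing of $G$ is the orbit of the black circles under the group $\Gamma_w$ generated by the reflections in the white faces \cite{KN}.

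Represent faces by their outward unit normals in $\R^{3,1}$. Distinct white faces satisfy $\ip w{w'}\le-1$. For parallel faces equality holds, and $w+w'$ is a future-pointing null vector. Parallelism makes the white faces into the dual graph of $G$, which is connected and has minimum degree at least three.

Let $w_1,w_2,w_3$ be three white faces parallel to a white face $w$. Put $u_i=w+w_i$, so that $\ip{u_i}w=0$, and for $i\ne j$ put
\[
n_{ij}=-2\ip{u_i}{u_j}=2-2\ip{w_i}{w_j}\ge4.
\]
The Gram determinant of $w,u_1,u_2,u_3$ is $-n_{12}n_{13}n_{23}/4$. In particular, the white normals span $\R^{3,1}$.

\begin{lemma}\label{LemIntegral}
If $G$ is integral, then $2\ip w{w'}\in\Z$ for all white faces $w,w'$.
\end{lemma}

\begin{proof}
The white normals span, and they cannot be split into two mutually orthogonal sets. So $\Gamma_w$ acts irreducibly on $\R^{3,1}$. The curvature of the circle with unit normal $b$ is $\ip b\xi$, for a fixed null vector $\xi$. Let $B$ be the $\Z$-span of the normals of the circles in the integral packing. It is $\Gamma_w$-invariant, and it has integer inner products with the orbit of $\xi$. By irreducibility, both $B$ and this orbit span $\R^{3,1}$. So $B$ is a lattice, and every element of the ring generated by $\Gamma_w$ has integer trace.

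That ring contains the maps $x\mapsto2\ip xw w$. Taking traces of their products shows that every cyclic product of the numbers $2\ip w{w'}$ is an integer. Joining $w$ to $w'$ by a chain of parallel faces shows that $2\ip w{w'}$ is rational. Its square is a cyclic product, so it is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIntegral}]
By Lemma~\ref{LemIntegral}, the white normals span a $\Gamma_w$-invariant lattice on which the form is rational and isotropic. Its isometry group is commensurable with a Bianchi group. The corresponding $d$ is the squarefree part of $n_{12}n_{13}n_{23}$, for any choice of $w,w_1,w_2,w_3$ as above, and the $n_{ij}$ are integers. It remains to find a choice with all $n_{ij}<16$. We use Nikulin's argument \cite{Ni}.

Fix a point $o$ inside $\cP(G)$, and let $w$ be a white face whose plane is farthest from $o$, at distance $r$. Then $-\ip o{u_i}\le2\sinh r$. Write $o=o'\cosh r-w\sinh r$, where $o'$ is the nearest point of that plane. It follows that
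\[
\tau_i:=-\ip{o'}{u_i}\le2\tanh r<2.
\]
Each $u_i$ equals $\tau_i(o'+\nu_i)$ for a unit vector $\nu_i$ orthogonal to $o'$. Hence
\[
n_{ij}=2\tau_i\tau_j\bigl(1-\ip{\nu_i}{\nu_j}\bigr)<16.\qedhere
\]
\end{proof}

\section{Further Directions}

\begin{enumerate}
\item Theorem~\ref{ThmIntegral} stops short of an exact list of fields. The tetrahedron, square pyramid and cuboctahedron give $d=1,2,6$, and the hexagonal pyramid of \cite{KN} gives $d=3$. Does any other value occur?
\item Is $\cQ_{32}$ the smallest polyhedron commensurable with $\cO$ that is not tiled by $\cO$?
\item Is there a version of Theorem~\ref{ThmSeeds} in the class of the $24$-cell?
\item The proof of Proposition~\ref{PropField} needs every corner of the link to be a cusp. A version of Lemma~\ref{LemFarthest} that includes finite vertices might classify all noncompact arithmetic right-angled polyhedra.
\end{enumerate}

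\begin{thebibliography}{ADFKW}

\bibitem[ADFKW]{ADFKW} D.~Allcock, P.~Devlin, A.~Felikson, A.~Kontorovich and I.~Whitehead, \emph{Arithmetic polyhedra}, arXiv:2609.05349 (2026).

\bibitem[BM]{BM} M.~Belolipetsky and J.~Mcleod, \emph{Reflective and quasi-reflective Bianchi groups}, Transform. Groups 18 (2013), 971--994.

\bibitem[Bo]{Bo} N.~V.~Bogachev, \emph{Classification of $(1,2)$-reflective anisotropic hyperbolic lattices of rank $4$}, arXiv:1903.08147 (2019).

\bibitem[Ko12]{Ko12} A.~Kolpakov, \emph{On the optimality of the ideal right-angled $24$-cell}, Algebr. Geom. Topol. 12 (2012), 1941--1960.

\bibitem[Ko26]{Ko26} A.~Kolpakov, \emph{Sharp dimension bounds for right-angled hyperbolic polytopes}, arXiv:2610.38900 (2026).

\bibitem[KN]{KN} A.~Kontorovich and K.~Nakamura, \emph{Geometry and arithmetic of crystallographic sphere packings}, Proc. Natl. Acad. Sci. USA 116 (2019), 436--441.

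\bibitem[MR]{MR} C.~Maclachlan and A.~W.~Reid, \emph{The Arithmetic of Hyperbolic $3$-Manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem[Ni]{Ni} V.~V.~Nikulin, \emph{On the classification of arithmetic groups generated by reflections in Lobachevsky spaces}, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981), 113--142.

\bibitem[SW]{SW} R.~Scharlau and C.~Walhorn, \emph{Integral lattices and hyperbolic reflection groups}, Ast\'erisque 209 (1992), 279--291.

\bibitem[Th]{Th} W.~P.~Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly 97 (1990), 757--773.

\bibitem[Vi]{Vi} \`E.~B.~Vinberg, \emph{Discrete groups generated by reflections in Loba\v cevski\u\i\ spaces}, Mat. Sb. 72 (1967), 471--488.

\bibitem[Wh]{Wh} I.~Whitehead, \emph{A note on right-angled, ideal hyperbolic polyhedra}, arXiv:2609.05389 (2026).

\end{thebibliography}

\end{document}
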